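\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exm}[thrm]{Example}
\newtheorem{rem}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[The exact range of globalization]{The exact range of globalization\\ for partial cohomology of groups}
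\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Partial cocycles of a group $G$ are known to be globalizable when they take values in a product of commutative indecomposable rings. We determine what happens over arbitrary commutative unital rings. For $n\ge1$, all partial $n$-cocycles of $G$ are globalizable if and only if either $G$ is countable, or $|G|=\aleph_k$ with $k$ finite and $n>\hd G+k$. We also find the exact range in which globalizations are unique, show that all unital twisted partial actions of $G$ are globalizable precisely when $G$ is countable, and compute the partial cohomological dimension of every group, disproving a conjecture of Alves, Dokuchaev and Kochloukova.
\end{abstract}

\maketitle

\section*{Introduction}

Restricting a group action to an ideal of a ring produces a partial action. The globalization problem asks which partial actions, and which structures attached to them, arise in this way. For spaces and sets it goes back to Abadie \cite{Ab} and to Kellendonk and Lawson \cite{KL}. For a unital ring $\A$ it was solved by Dokuchaev and Exel \cite[Theorem 4.5]{DE}: an enveloping action $(\B,\beta)$ exists precisely when the partial action is unital, that is, when its domains are generated by central idempotents.

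A cocycle makes the problem harder. Dokuchaev, Exel and Sim\'on \cite[Theorem 7.2]{DES} globalized unital twisted partial actions on direct products of indecomposable rings, called blocks. For other unital rings they reduced the question to an extension property of the twisting, without deciding whether it always holds. Over a commutative ring a twisting is a $2$-cocycle in the partial cohomology of \cite{DK}. Dokuchaev, Khrypchenko and Sim\'on \cite[Theorems 4.3 and 5.3]{DKS} treated all degrees: if $\A$ is a commutative product of blocks, then every partial $n$-cocycle is the restriction of an ordinary cocycle with values in the units of the multiplier ring $\M(\B)$, unique up to a coboundary. In other words, the map
$$
\res\colon H^n(G,\U(\M(\B)))\to H^n(G,\A)
$$
is an isomorphism.

The same authors \cite{DKS2} obtained a similar theorem, again for products of blocks, for the cohomology of \cite{AAR}, which is based on the partial group algebra. For that theory Jerez \cite{Jer} constructed a spectral sequence from ordinary to partial cohomology and proved that it collapses when $G$ is countable. This gave the countable case of a conjecture of Alves, Dokuchaev and Kochloukova \cite[Conjecture D]{ADK}, according to which the partial cohomological dimension of a group equals its usual cohomological dimension. To our knowledge both the conjecture and the globalization problem over general rings have remained open for uncountable groups.

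Our aim is to decide, for every group and every degree, whether the hypothesis on the ring can be dropped from the theorems of \cite{DKS}. Let $\hd G$ and $\cd G$ be the integral homological and cohomological dimensions of $G$. Let $r(G)$ be the least integer $k\ge0$ with $|G|\le\aleph_k$, or $\infty$ if there is none. The main result, Theorem~\ref{existence}, says that for $n\ge1$
$$
\res\text{ is onto for all }\A\iff G\text{ is countable, or }n>\hd G+r(G).
$$
Its companion, Theorem~\ref{uniqueness}, says that
$$
\res\text{ is injective for all }\A\iff G\text{ is countable, or }n\le1,\text{ or }n>\cd G.
$$

Section~\ref{sec-back} fixes the terminology, and Section~\ref{sec-les} places $\res$ in a long exact sequence. The positive results are in Section~\ref{sec-suff}. There Theorem~\ref{gluing-thm} replaces the block hypothesis by a weaker gluing condition on units, which is vacuous for countable $G$. Its countable case is in substance Jerez's theorem transferred to groups of units, and we claim no novelty for that case. Non-globalizable cocycles are constructed in Section~\ref{sec-exist}. The construction combines a homology class of a finitely generated subgroup with a theorem of Kuratowski and Sierpi\'nski \cite{Ku,Si}. Its set-theoretic half is modelled on the punctured products of one-point compactifications whose sheaf cohomology was studied by Wiegand \cite{Wi} and Aoki \cite{Ao} (see also \cite{Sch}), and is related to Pierce's work on Boolean rings \cite{Pi}. Uniqueness is the subject of Section~\ref{sec-uniq}.

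Section~\ref{sec-appl} contains two applications. Theorem~\ref{twisted} shows that all unital twisted partial actions of $G$, on commutative rings or not, are globalizable if and only if $G$ is countable. Theorem~\ref{dimension} gives the formula
$$
\cd^{par}_KG=\max\{\cd_KG,\ \hd_KG+r(G)\},
$$
so the conjecture of \cite{ADK} fails for every uncountable free group. In Section~\ref{sec-exm} we fix the ring and let the group vary. An explicit cocycle shows that the block hypothesis of \cite{DKS} cannot be weakened at all among countable algebras over a field with more than two elements.

\section{Background on partial cohomology and multipliers}\label{sec-back}

Throughout, $G$ is a group, and finite sets count as countable. The group of units of a unital ring $\C$ is denoted by $\U(\C)$.

Let $\C$ be a commutative unital ring, $N$ a $\C$-module and $(f_i)_{i\in I}$ a family of idempotents of $\C$. A family $n_i\in f_iN$ is \emph{compatible} if $f_jn_i=f_in_j$ for all $i,j$. An element $n\in N$ \emph{glues} it if $f_in=n_i$ for all $i$.

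\begin{lem}\label{families}
Every finite compatible family can be glued. The map $\phi\mapsto(\phi(f_i))_{i}$ is a bijection from $\Hom_\C(\sum_if_i\C,N)$ to the set of compatible families.
\end{lem}
\begin{proof}
If $I=\{1,\dots,m\}$, then $n=\sum_i\prod_{l<i}(1-f_l)\,n_i$ glues the family, and $c\mapsto cn$ is the unique homomorphism on $\sum_if_i\C$ with $f_i\mapsto n_i$. For infinite $I$ take the union over its finite subsets.
\end{proof}

A \emph{unital partial action} $\alpha$ of $G$ on a commutative unital ring $\A$ consists of idempotents $1_g\in\A$ and ring isomorphisms $\alpha_g\colon1_{g^{-1}}\A\to1_g\A$ such that $1_1=1_\A$, $\alpha_1=\mathrm{id}$,
\begin{equation}\label{idemp}
\alpha_g(1_{g^{-1}}1_h)=1_g1_{gh},
\end{equation}
and $\alpha_g\alpha_h=\alpha_{gh}$ on $1_{h^{-1}}1_{(gh)^{-1}}\A$. By \cite[Theorem 4.5]{DE} it has an \emph{enveloping action}, unique up to isomorphism. This is an action $\beta$ of $G$ on a commutative, possibly non-unital, ring $\B$ containing $\A$ as an ideal, such that $\B=\sum_g\beta_g(\A)$, $1_g\A=\A\cap\beta_g(\A)$, and $\beta_g$ extends $\alpha_g$. We put $e_g=\beta_g(1_\A)$, so that $1_g=e_1e_g$.

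Since $\B$ is commutative and has local units, its multiplier ring $\M(\B)$ is the commutative ring $\mathrm{End}_\B(\B)$. It contains $\B$ as an ideal and inherits the action of $G$, which we still call $\beta$. For $m\in\M(\B)$ one has
\begin{equation}\label{alpha-beta}
\alpha_g(1_{g^{-1}}m)=1_g\beta_g(m).
\end{equation}
By Lemma~\ref{families}, the map $m\mapsto(e_gm)_{g\in G}$ identifies $\M(\B)$ with the ring of compatible families $b_g\in e_g\B$. The units correspond to the families with $b_g\in\U(e_g\B)$ for all $g$. We abbreviate
$$V=\U(\M(\B)).$$

\begin{defn}[see \cite{DK}]
Put $1_{(x_1,\dots,x_n)}=1_{x_1}1_{x_1x_2}\cdots1_{x_1\cdots x_n}$, which means $1_\A$ when $n=0$. The group $C^n(G,\A)$ of \emph{partial $n$-cochains} consists of the functions $w$ on $G^n$ with $w(x_1,\dots,x_n)\in\U(1_{(x_1,\dots,x_n)}\A)$. The coboundary is
\begin{align*}
(\delta w)(x_1,\dots,x_{n+1})={}&\alpha_{x_1}(1_{x_1^{-1}}w(x_2,\dots,x_{n+1}))\prod_{i=1}^nw(x_1,\dots,x_ix_{i+1},\dots,x_{n+1})^{(-1)^i}\\
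&\cdot w(x_1,\dots,x_n)^{(-1)^{n+1}},
\end{align*}
with inverses taken in the corresponding ideals. The cocycles and the cohomology of this complex are denoted by $Z^n(G,\A)$ and $H^n(G,\A)$.
\end{defn}

\begin{defn}[see \cite{DKS}]
A \emph{globalization} of $w\in Z^n(G,\A)$ is an ordinary cocycle $u\in Z^n(G,V)$ such that
\begin{equation}\label{restr}
w(x_1,\dots,x_n)=1_{(x_1,\dots,x_n)}u(x_1,\dots,x_n)\quad\text{for all }x_1,\dots,x_n\in G.
\end{equation}
\end{defn}

For a nonzero commutative unital ring $K$, we write $\hd_KG$ and $\cd_KG$ for the flat and the projective dimension of the trivial $KG$-module $K$. The subscript is dropped when $K=\Z$. We shall use two facts about modules over an arbitrary unital ring.

\begin{lem}[Eklof; see {\cite[Lemma 1]{ET}}]\label{eklof}
Let $q\ge1$, and let $M$ be the union of a continuous well-ordered chain of submodules $M_\xi$ with $M_0=0$. If $\Ext^q(M_{\xi+1}/M_\xi,N)=0$ for all $\xi$, then $\Ext^q(M,N)=0$.
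\end{lem}

The reference treats $q=1$. The general case follows on replacing $N$ by a cosyzygy.

\begin{lem}[Jensen, Osofsky \cite{Jen,Os1,Os2}]\label{jensen}
Let $k\ge0$ be an integer. A flat module presented by at most $\aleph_k$ generators and at most $\aleph_k$ relations has projective dimension at most $k+1$.
\end{lem}

\section{The restriction map and its relation with a long exact sequence}\label{sec-les}

Fix a nonzero commutative unital ring $K$. Whenever a partial action on a ring $\A$ is involved we take $K=\Z$; other rings $K$ are needed only for Theorem~\ref{dimension}.

Let $R$ be the commutative $K$-algebra freely generated by idempotents $\e_g$, $g\in G$. We identify it with the algebra of those $K$-valued functions on the set $2^G$ of subsets of $G$ which depend on finitely many coordinates. Here $\e_g(\omega)$ is $1$ if $g\in\omega$ and $0$ otherwise. The group acts by $g(\e_h)=\e_{gh}$, that is, $(ga)(\omega)=a(g^{-1}\omega)$ for $a\in R$. Put
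$$
\Gamma=R\rtimes G,\qquad J=\sum_{g\in G}\e_gR.
$$
Then $0\to J\to R\to K\to0$ is an exact sequence of left $\Gamma$-modules.

Let $P_n$ be the free $R$-module with basis $G^{n+1}$, with the diagonal action of $G$ and the differential
$$d(g_0,\dots,g_n)=\sum_i(-1)^i(g_0,\dots,\widehat{g_i},\dots,g_n).$$
For $\bg=(g_0,\dots,g_n)$ write $\e_\bg=\e_{g_0}\cdots\e_{g_n}$, and set
$$
Q_n=\bigoplus_{\bg\in G^{n+1}}R\e_\bg\,\bg\subseteq P_n,\qquad \bar P_n=P_n/Q_n.
$$
Clearly $Q_\bullet$ is a subcomplex. It is a homogeneous form of the standard complex of partial cohomology (compare \cite{DKS2,Jer}).

\begin{lem}\label{resolutions}
Each $Q_n$ is a direct summand of the free $\Gamma$-module $P_n$. The complexes $P_\bullet$, $Q_\bullet$ and $\bar P_\bullet$ are projective resolutions of $R$, $J$ and $K$, respectively, both over $\Gamma$ and over $R$.
\end{lem}
\begin{proof}
The tuples with $g_0=1$ form a $\Gamma$-basis of $P_n$, and $\bigoplus_\bg R(1-\e_\bg)\bg$ is a complement of $Q_n$. For $h\in G$ the $R$-linear map $s_h(\bg)=(h,\bg)$ contracts the augmented complex $P_\bullet\to R$, which is therefore exact. The augmentation maps $Q_0$ onto $J$.

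Let $z\in Q_n$ be a cycle of the augmented complex. Since $s_h(\e_hQ_n)\subseteq Q_{n+1}$, each $\e_hz=ds_h(\e_hz)$ lies in $dQ_{n+1}$. There is a finite $F\subseteq G$ with $\prod_{h\in F}(1-\e_h)z=0$, so $z$ is an $R$-linear combination of the $\e_hz$. Hence $z\in dQ_{n+1}$. The claim for $\bar P_\bullet$ follows from the homology sequence.
\end{proof}

For a $\Gamma$-module $N$, the complex $\Hom_\Gamma(P_\bullet,N)$ is the usual complex of homogeneous cochains of $G$ in $N$. So restriction to $Q_\bullet$ fits into an exact sequence
\begin{equation}\label{les}
\Ext^n_\Gamma(K,N)\to H^n(G,N)\xrightarrow{\ \res\ }\Ext^n_\Gamma(J,N)\to\Ext^{n+1}_\Gamma(K,N).
\end{equation}
Every cochain on $Q_{n-1}$ extends to $P_{n-1}$. Consequently, a cocycle $Q_n\to N$ extends to a cocycle $P_n\to N$ if and only if its class lies in the image of $\res$. For the same reason, $\res$ is injective if and only if every cocycle $P_n\to N$ which vanishes on $Q_n$ is a coboundary.

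Now let $\alpha$ be a unital partial action of $G$ on a commutative ring $\A$. The maps
$$
\e_g\cdot v=e_gv+1-e_g\qquad(v\in V)
$$
are commuting idempotent endomorphisms of the abelian group $V$. Together with $\beta$ they make $V$ a $\Gamma$-module. Let $a\mapsto\bar a$ be the ring homomorphism $R\to\M(\B)$ with $\bar\e_g=e_g$. Every idempotent $f\in R$ acts by
$$f\cdot v=\bar fv+1-\bar f,$$
because the idempotents with this property are closed under products and complements. Hence $v\mapsto\bar fv$ identifies $f\cdot V$ with $\U(\bar f\M(\B))$.

\begin{prop}\label{dictionary}
There is an isomorphism of complexes $\Hom_\Gamma(Q_\bullet,V)\cong C^\bullet(G,\A)$ under which restriction from $P_\bullet$ to $Q_\bullet$ becomes the map $u\mapsto w$ given by \eqref{restr}. In particular, $H^n(G,\A)\cong\Ext^n_\Gamma(J,V)$, and a partial cocycle is globalizable if and only if its class lies in the image of $\res$.
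\end{prop}
\begin{proof}
Associate with $(x_1,\dots,x_n)$ the tuple $\bg=(1,x_1,x_1x_2,\dots,x_1\cdots x_n)$. As usual, this identifies $\Hom_\Gamma(P_\bullet,V)$ with $C^\bullet(G,V)$. The module $Q_n$ is the direct sum of the modules $\Gamma\e_\bg\bg\cong\Gamma\e_\bg$ over these tuples, and $\bar\e_\bg=1_{(x_1,\dots,x_n)}$. So a homomorphism $Q_n\to V$ amounts to a choice, for each tuple, of an element of $\e_\bg\cdot V\cong\U(1_{(x_1,\dots,x_n)}\A)$. This is a partial cochain, and restriction takes the form \eqref{restr}. The map $u\mapsto w$ is onto and, by \eqref{alpha-beta}, commutes with the coboundaries. Therefore the identification respects the coboundaries too.
\end{proof}

Call an $R$-module $N$ \emph{closed} if every compatible family $n_g\in\e_gN$, $g\in G$, is glued by exactly one element. By Lemma~\ref{families} this means that $N\to\Hom_R(J,N)$ is bijective, or equivalently that $\Hom_R(K,N)=\Ext^1_R(K,N)=0$. The description of the units of $\M(\B)$ in Section~\ref{sec-back} says precisely that $V$ is closed.

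\begin{lem}\label{spectral}
Let $N$ be a $\Gamma$-module. If $\Ext^q_R(K,N)=0$ for all $q\le n$, then $\Ext^n_\Gamma(K,N)=0$.
\end{lem}
\begin{proof}
The $G$-module $\Hom_R(\bar P_q,N)$ is a direct summand of the coinduced module $\Hom_R(P_q,N)$. So it is acyclic, and its invariants are $\Hom_\Gamma(\bar P_q,N)$. The hypercohomology spectral sequence of $\Hom_R(\bar P_\bullet,N)$ therefore reads
$$H^p(G,\Ext^q_R(K,N))\Longrightarrow\Ext_\Gamma^{p+q}(K,N),$$
and the claim follows.
\end{proof}

\section{Sufficient conditions for globalization}\label{sec-suff}

\begin{defn}
Let $\lambda$ be a cardinal. A commutative unital ring $\A$ is \emph{$\lambda$-gluing} if every compatible family of fewer than $\lambda$ elements $a_i\in\U(f_i\A)$, where the $f_i\in\A$ are idempotents, is glued by a unit of $\A$.
\end{defn}

Every ring is $\aleph_0$-gluing: add $\prod_i(1-f_i)$ to the element constructed in Lemma~\ref{families}. A product of blocks is $\lambda$-gluing for all $\lambda$, since a unit can be chosen block by block. The same holds for the ring of measurable real functions on $[0,1]$ modulo null functions, because any family of measurable sets has a countable subfamily with the same essential union. That ring has no blocks at all.

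The next proof is an algebraic version of the acyclicity of flabby sheaves.

\begin{thrm}\label{gluing-thm}
Let $\alpha$ be a unital partial action of $G$ on a commutative $|G|$-gluing ring $\A$. Then $\res\colon H^n(G,V)\to H^n(G,\A)$ is an isomorphism for all $n\ge0$. In particular, this holds if $G$ is countable or if $\A$ is a product of blocks.
\end{thrm}
\begin{proof}
Put $\lambda=\max\{|G|,\aleph_0\}$. Call an idempotent of $R$ \emph{small} if it lies in some $\e_gR$. For $q\ge1$ consider two statements.
\begin{itemize}
\item[$(a_q)$] $\Ext^q_R(fR/I,V)=0$ whenever $f$ is a small idempotent and $I\subseteq fR$ is an ideal generated by fewer than $\lambda$ idempotents.
\item[$(b_q)$] $\Ext^q_R(I,V)=0$ whenever $I$ is an ideal generated by at most $\lambda$ small idempotents.
\end{itemize}

To prove $(a_1)$, let $f\in\e_gR$ and $I=\sum_if_iR$. A homomorphism $I\to V$ is the same as a compatible family of units of the rings $\bar f_i\M(\B)$, which are ideals of $e_g\B\cong\A$. This family is glued by some $b\in\U(e_g\B)$. Then $a\mapsto a\cdot(b+1-e_g)$ extends the homomorphism to the projective module $fR$, which gives $(a_1)$.

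Assume $(a_q)$, and let $I$ be generated by small idempotents $f_\xi$, $\xi<\lambda$. The ideals $I_\xi=\sum_{\eta<\xi}f_\eta R$ form a continuous chain with union $I$, and
$$I_{\xi+1}/I_\xi\cong f_\xi R/f_\xi I_\xi.$$
Since $f_\xi I_\xi$ is generated by fewer than $\lambda$ idempotents, Lemma~\ref{eklof} gives $(b_q)$. In turn $(b_q)$ implies $(a_{q+1})$, because $fR$ is projective. So both statements hold for all $q\ge1$.

In particular, $\Ext^{q+1}_R(\Z,V)\cong\Ext^q_R(J,V)=0$ for $q\ge1$. As $V$ is closed, $\Ext^q_R(\Z,V)=0$ for all $q\ge0$. It remains to apply Lemma~\ref{spectral}, the sequence \eqref{les} and Proposition~\ref{dictionary}.
\end{proof}

We turn to results which need no hypothesis on the ring.

\begin{lem}\label{upper}
One has $\pd_\Gamma K\le\hd_KG+r(G)+1$.
\end{lem}
\begin{proof}
We may assume that $h=\hd_KG$ and $k=r(G)$ are finite. The ideal $J$ is a directed union of direct summands of $R$, so $K=R/J$ is flat over $R$. Hence the quotient ring $KG\cong\Gamma\otimes_RK$ of $\Gamma$ is a flat left $\Gamma$-module. It follows that flat $KG$-modules are flat over $\Gamma$, and that $K$ has flat dimension at most $h$ over $\Gamma$. Thus its $h$-th syzygy
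$$
\bar P_h/d\bar P_{h+1}=P_h/(Q_h+dP_{h+1})
$$
is flat. This presentation has at most $\aleph_k$ generators and relations, so Lemma~\ref{jensen} applies.
\end{proof}

\begin{prop}\label{large}
For every unital partial action of $G$ on a commutative unital ring $\A$, the map $\res\colon H^n(G,V)\to H^n(G,\A)$ is surjective if $n=0$ or $n>\hd G+r(G)$. It is injective if $n\le1$ or $n>\cd G$.
\end{prop}
\begin{proof}
Since $V$ is closed, Lemma~\ref{spectral} gives $\Ext^q_\Gamma(\Z,V)=0$ for $q\le1$. Lemma~\ref{upper} gives the same for $q>\hd G+r(G)+1$. Finally, $H^n(G,V)=0$ for $n>\cd G$. Now use \eqref{les}.
\end{proof}

\section{Existence of a globalization}\label{sec-exist}

We now show that the range of surjectivity found above cannot be enlarged. The first two lemmas convert $\Gamma$-modules into partial actions on rings. The first is a form of the classical fact that a continuous function on a punctured uncountable Cantor cube extends over the puncture.

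\begin{lem}\label{closed}
Let $G$ be uncountable. Then the kernel of any homomorphism between projective $R$-modules is closed.
\end{lem}
\begin{proof}
Direct summands of closed modules are closed. So are kernels of maps between closed modules, since $\Hom_R(J,-)$ is left exact. It thus suffices to treat a free module. Its elements are the functions $2^G\to D$ depending on finitely many coordinates, where $D$ is a free $K$-module.

A compatible family is then a function $\phi\colon2^G\setminus\{\emptyset\}\to D$ with the following property: for each $g\in G$ there is a finite $F_g\subseteq G$ such that, for $\omega\ni g$, the value $\phi(\omega)$ depends only on $\omega\cap F_g$. We must show that exactly one choice of $\phi(\emptyset)$ makes $\phi$ depend on finitely many coordinates. There is at most one, as it must equal $\phi(\{g\})$ for almost all $g$.

Choose a countably infinite $T\subseteq G$ such that $F_t\subseteq T$ for all $t\in T$, and choose $h\in G\setminus T$. Put $F=F_h\cup\{h\}$. Let $\omega$ be a nonempty set disjoint from $F$. Pick $g\in\omega$ and $t\in T\setminus(F_g\cup F)$. The defining properties of $F_g$, $F_t$ and $F_h$ give, in this order,
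$$
\phi(\omega)=\phi(\omega\cup\{t\})=\phi(\omega\cup\{t,h\})=\phi(\{h\}).
$$
So if we set $\phi(\emptyset)=\phi(\{h\})$, then $\phi$ depends only on the coordinates in $F\cup\bigcup_{g\in F}F_g$.
\end{proof}

\begin{lem}\label{realize}
Let $G$ be uncountable, $K=\Z$, and $N$ a $\Gamma$-module which is closed over $R$. Then there is a unital partial action of $G$ on a commutative unital ring $\A$ such that $N$ is a direct summand of the $\Gamma$-module $V=\U(\M(\B))$.
\end{lem}
\begin{proof}
Let $\C=R\oplus N$ be the commutative $R$-algebra in which $N^2=0$. The group $G$ acts on it by automorphisms. Put $\A=\e_1\C$ and $\B=J\C$. The action on $\B$ restricts to a unital partial action on $\A$ and is its enveloping action, with $e_g=\e_g$.

By Lemma~\ref{closed} the $R$-module $R$ is closed, hence so is $\C$. Therefore the natural map $\C\to\M(\B)$ is an isomorphism, and $V=\U(R)\times(1+N)$. Both factors are $\Gamma$-submodules. Since $\e_g\cdot(1+x)=1+\e_gx$ for $x\in N$, the second factor is isomorphic to $N$.
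\end{proof}

A \emph{line in direction $i$} in a product of sets is obtained by fixing all coordinates except the $i$-th.

\begin{lem}[Kuratowski, Sierpi\'nski \cite{Ku,Si}]\label{kur}
Let $S=S_0\times\dots\times S_m$, where $|S_i|=\aleph_i$. Suppose that, for each $i$, the set $E_i\subseteq S$ meets every line in direction $i$ in a finite set. Then $E_0\cup\dots\cup E_m\ne S$.
\end{lem}
\begin{proof}
This is clear for $m=0$. If $m>0$, then $|E_m|\le\aleph_{m-1}$, so some slice $S_0\times\dots\times S_{m-1}\times\{t\}$ misses $E_m$. Apply induction to this slice.
\end{proof}

For a set $X$ let $\Delta_\bullet(X)$ be the complex in which $\Delta_q(X)$ is the free $K$-module on $X^{q+1}$, with the usual alternating differential and $\Delta_{-1}(X)=0$. We shall use the shuffle map of Eilenberg and Mac Lane (see \cite[\S8.5]{We}). It is a natural chain map
$$\nabla\colon\Delta_\bullet(X)\otimes_K\Delta_\bullet(Y)\to\Delta_\bullet(X\times Y).$$
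It sends $(x_0,\dots,x_m)\otimes(y_0,\dots,y_j)$ to a signed sum of the sequences which lead from $(x_0,y_0)$ to $(x_m,y_j)$ by raising one index by one at each step. The sequence in which the first $m$ steps raise the index of $x$ has sign $+1$.

The following proposition is the core of the paper.

\begin{prop}\label{core}
Let $G$ be uncountable, and let $n$ be an integer with $1\le n\le\hd_KG+r(G)$. Put $\Omega=dQ_n$. Then the cocycle $d\colon Q_n\to\Omega$ does not extend to a $\Gamma$-linear cocycle $P_n\to\Omega$.
\end{prop}
\begin{proof}
Write $n=m+j$ with integers $0\le m\le r(G)$ and $0\le j\le\hd_KG$.

\emph{Step 1: a homology class.} There is a right $KG$-module $L$ with $H_j(G,L)\ne0$. Homology commutes with directed unions of groups, so $H_j(H,L)\ne0$ for some finitely generated subgroup $H$. Choose a cycle $z\in L\otimes_{KH}\Delta_j(H)$ which is not a boundary. Let $M=\Delta_j(H)/d\Delta_{j+1}(H)$, and let $c\colon\Delta_j(H)\to M$ be the projection. Then $c$ is an $H$-equivariant cocycle. By right exactness of the tensor product,
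\begin{equation}\label{nonzero}
(1\otimes c)(z)\ne0\quad\text{in }L\otimes_{KH}M.
\end{equation}

\emph{Step 2: a module.} Let $T$ be a set of representatives of the cosets $Hg$. Identify $G$ with $T\times H$ by $ht\leftrightarrow(t,h)$, so that left multiplication by $H$ affects only the second factor. Since $H$ is countable and $G$ is not, $|T|=|G|\ge\aleph_m$. Choose pairwise disjoint subsets $S_0,\dots,S_m\subseteq T$ with $|S_i|=\aleph_i$, and let $S=S_0\times\dots\times S_m$. For $s=(s_0,\dots,s_m)\in S$ put
$$\omega_s=Hs_0\cup\dots\cup Hs_m.$$
Let $N=\bigoplus_{s\in S}M$, where $H$ acts componentwise and $a\in R$ acts on the $s$-component as the scalar $a(\omega_s)$. As $H$ fixes each $\omega_s$, this makes $N$ a module over the subring $\Gamma_H=R\rtimes H$ of $\Gamma$.

\emph{Step 3: a cocycle on $Q_n$.} For $s\in S$ and $t_0,\dots,t_m\in T$, let $\theta_s(t_0,\dots,t_m)$ be the determinant of the matrix of Kronecker symbols $(\delta_{t_a,s_b})_{0\le a,b\le m}$. It vanishes unless $(t_0,\dots,t_m)$ is a rearrangement of $s$, and $\theta_s(s)=1$.

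The restriction of $\theta_s$ to $\Delta_m(\{s_0,\dots,s_m\})$ is a cocycle. Indeed, for $t_0,\dots,t_{m+1}\in\{s_0,\dots,s_m\}$, the value $\theta_s(d(t_0,\dots,t_{m+1}))$ is the determinant of the matrix obtained by putting a column of ones in front of $(\delta_{t_a,s_b})$. That column is the sum of the others.

For $\bg=((t_0,h_0),\dots,(t_n,h_n))\in G^{n+1}$ define
$$
w_s(\bg)=\theta_s(t_0,\dots,t_m)\,c(h_m,\dots,h_n)\in M.
$$
The $S_i$ are disjoint, so for a given $\bg$ at most one $w_s(\bg)$ is nonzero. Hence $\bg\mapsto(w_s(\bg))_s$ defines a $\Gamma_H$-linear map $P_n\to N$. Let $w$ be its restriction to $Q_n$.

For $\bg\in G^{n+2}$, the $s$-component of $w(d(\e_\bg\bg))$ is $\e_\bg(\omega_s)\,w_s(d\bg)$. The first factor vanishes unless all entries of $\bg$ lie in $\omega_s$. In that case the second factor vanishes, because on $\omega_s$ the cochain $w_s$ is the cup product of two cocycles. Thus $w$ vanishes on $dQ_{n+1}$. By Lemma~\ref{resolutions}, $w=\bar w\circ d$ for a $\Gamma_H$-linear map $\bar w\colon\Omega\to N$.

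\emph{Step 4: the contradiction.} Suppose that $d\colon Q_n\to\Omega$ extends to a cocycle $v\colon P_n\to\Omega$. Then $u=\bar w\circ v$ is a $\Gamma_H$-linear cocycle extending $w$. Let $u_s\colon\Delta_n(G)\to M$ be the $s$-component of its restriction to $\Delta_n(G)\subseteq P_n$. These maps have three properties:
\begin{itemize}
\item[(a)] $u_s$ is $KH$-linear and $u_s\circ d=0$;
\item[(b)] $u_s(\bg)=w_s(\bg)$ if all entries of $\bg$ lie in $\omega_s$;
\item[(c)] for each $\bg$, only finitely many $u_s(\bg)$ are nonzero.
\end{itemize}
Property (b) is obtained by evaluating $u$ at $\e_\bg\bg$. Property (c) holds because $N$ is a direct sum.

For $\sigma\in\Delta_q(T)$, the map $\nabla(\sigma\otimes-)\colon\Delta_j(H)\to\Delta_{q+j}(G)$ is $KH$-linear. Let $\sigma\times z\in L\otimes_{KH}\Delta_{q+j}(G)$ be the image of $z$ under the induced map. Since $z$ is a cycle, $d(\sigma\times z)=(d\sigma)\times z$. Define
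$$
\phi_s(\sigma)=(1\otimes u_s)(\sigma\times z)\in L\otimes_{KH}M\qquad(\sigma\in\Delta_m(T)).
$$
By (a), $\phi_s\circ d=0$. By (c), for each fixed $\sigma$ only finitely many $\phi_s(\sigma)$ are nonzero.

Now regard $s$ itself as an element of $\Delta_m(T)$. All sequences occurring in $\nabla(s\otimes(h_0,\dots,h_j))$ have their entries in $\omega_s$, so (b) applies to them. The cochain $w_s$ vanishes on such a sequence unless its first $m+1$ coordinates in $T$ are distinct. Just one sequence has this property. It has sign $+1$, and $w_s$ takes the value $c(h_0,\dots,h_j)$ on it. Hence, by \eqref{nonzero},
$$
\phi_s(s)=(1\otimes c)(z)\ne0\quad\text{for every }s\in S.
$$

Fix $t\in T$. Applying $\phi_s$ to $d(t,s_0,\dots,s_m)$ yields
$$
\phi_s(s)=\sum_{i=0}^m(-1)^i\phi_s(t,s_0,\dots,\widehat{s_i},\dots,s_m).
$$
Let $E_i$ be the set of those $s\in S$ for which the $i$-th summand is nonzero. The sets $E_i$ cover $S$. When $s$ runs through a line in direction $i$, the chain $(t,s_0,\dots,\widehat{s_i},\dots,s_m)$ does not change, so this line meets $E_i$ in a finite set. This contradicts Lemma~\ref{kur}.
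\end{proof}

We can now prove the main theorem.

\begin{thrm}\label{existence}
For a group $G$ and an integer $n\ge1$ the following are equivalent.
\begin{itemize}
\item[(i)] For every unital partial action of $G$ on a commutative unital ring $\A$, every $w\in Z^n(G,\A)$ is globalizable.
\item[(ii)] Either $G$ is countable, or $n>\hd G+r(G)$.
\end{itemize}
\end{thrm}
\begin{proof}
That (ii) implies (i) follows from Theorem~\ref{gluing-thm} and Propositions~\ref{large} and~\ref{dictionary}.

Suppose that (ii) fails. The module $\Omega=dQ_n$ is the kernel of $d\colon Q_{n-1}\to P_{n-2}$, where $P_{-1}=R$. So it is closed by Lemma~\ref{closed}. Lemma~\ref{realize} provides a partial action for which $\Omega$ is a direct summand of $V$. By Proposition~\ref{dictionary}, the map $d\colon Q_n\to\Omega\subseteq V$ is a partial $n$-cocycle. A globalization of it, followed by the projection $V\to\Omega$, would contradict Proposition~\ref{core}.
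\end{proof}

\begin{cor}\label{low}
Every uncountable group has non-globalizable partial cocycles in degrees $1$ and $2$. If, in addition, it has torsion or has cardinality at least $\aleph_\omega$, then it has them in all positive degrees. A free group of cardinality $\aleph_k$, $1\le k<\infty$, has them exactly in the degrees $1,\dots,k+1$.
\end{cor}
\begin{proof}
A nontrivial group has $\hd G\ge1$, with equality if it is free, and $\hd G=\infty$ if it has torsion.
\end{proof}

For instance, the statement that all partial $3$-cocycles of the free group of rank $2^{\aleph_0}$ are globalizable is equivalent to the continuum hypothesis.

\section{Uniqueness of a globalization}\label{sec-uniq}

By the remarks following \eqref{les}, the map $\res$ is injective in degree $n$ exactly when any two globalizations of the same partial $n$-cocycle are cohomologous.

\begin{thrm}\label{uniqueness}
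For a group $G$ and an integer $n\ge0$ the following are equivalent.
\begin{itemize}
\item[(i)] For every unital partial action of $G$ on a commutative unital ring $\A$, any two globalizations of the same $w\in Z^n(G,\A)$ are cohomologous.
\item[(ii)] Either $G$ is countable, or $n\le1$, or $n>\cd G$.
\end{itemize}
\end{thrm}
\begin{proof}
Theorem~\ref{gluing-thm} and Proposition~\ref{large} show that (ii) implies (i).

Let $G$ be uncountable and $2\le n\le\cd G$. By Lemmas~\ref{resolutions} and~\ref{closed} the module
$$
W=P_n/(Q_n+dP_{n+1})\cong\ker(\bar P_{n-1}\to\bar P_{n-2})
$$
is closed. The projection $u\colon P_n\to W$ is a cocycle which vanishes on $Q_n$. We claim that it is not a coboundary.

Choose a $G$-module $M$ with $H^n(G,M)\ne0$, and make it a $\Gamma$-module by letting $J$ act as zero. Let $c\colon P_n\to M$ be a cocycle which is not a coboundary. Since $Q_n\subseteq JP_n$, it vanishes on $Q_n$, and so $c=\bar c\circ u$ for some $\Gamma$-linear $\bar c\colon W\to M$. If $u$ were a coboundary, then $c$ would be one too. This proves the claim.

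Use Lemma~\ref{realize} to make $W$ a direct summand of some $V$. Then $u$ and the trivial cocycle are two globalizations of the trivial partial cocycle, and they are not cohomologous.
\end{proof}

\begin{cor}
The map $\res\colon H^n(G,\U(\M(\B)))\to H^n(G,\A)$ is an isomorphism for all $n$ and all unital partial actions of $G$ on commutative unital rings if and only if $G$ is countable.
\end{cor}

For uncountable $G$ the two groups need not even be abstractly isomorphic. If $G$ is free and $n=2$, the first is always trivial, whereas by Corollary~\ref{low} the second is not.

\section{Twisted partial actions and partial cohomological dimension}\label{sec-appl}

Let $\A$ be a unital ring, not necessarily commutative. A \emph{unital twisted partial action} of $G$ on $\A$ (see \cite{DES}) consists of central idempotents $1_g$, isomorphisms $\alpha_g\colon1_{g^{-1}}\A\to1_g\A$ and elements $w_{g,h}\in\U(1_g1_{gh}\A)$. One requires \eqref{idemp}, the normalizations $1_1=1_\A$, $\alpha_1=\mathrm{id}$ and $w_{1,g}=w_{g,1}=1_g$, the rule $\alpha_g\alpha_h(a)=w_{g,h}\alpha_{gh}(a)w_{g,h}^{-1}$ on $1_{h^{-1}}1_{(gh)^{-1}}\A$, and
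\begin{equation}\label{tw}
\alpha_g(1_{g^{-1}}w_{h,t})\,w_{g,ht}=w_{g,h}\,w_{gh,t}.
\end{equation}
It is \emph{globalizable} if it is the restriction of a twisted global action on a ring containing $\A$ as an ideal. By \cite[Theorem 4.1]{DES} this happens if and only if there are $\tilde w_{g,h}\in\U(\A)$ such that, for all $g,h,t\in G$,
\begin{equation}\label{ext}
1_g1_{gh}\tilde w_{g,h}=w_{g,h},\qquad
\alpha_g(1_{g^{-1}}\tilde w_{h,t})\,\tilde w_{g,ht}=1_g\,\tilde w_{g,h}\,\tilde w_{gh,t}.
\end{equation}
For commutative $\A$, the same condition characterizes the globalizable partial $2$-cocycles \cite[Theorem 2.5]{DKS}.

\begin{thrm}\label{twisted}
Every unital twisted partial action of $G$ on a unital ring is globalizable if and only if $G$ is countable.
\end{thrm}
\begin{proof}
If $G$ is uncountable, take a non-globalizable partial $2$-cocycle from Corollary~\ref{low}. It is cohomologous to a normalized one \cite[Remark 2.6]{DK}, which is not globalizable either, by Proposition~\ref{dictionary}. This is a unital twisted partial action for which \eqref{ext} has no solution.

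Now let $G=\{t_0=1,t_1,t_2,\dots\}$ be countable, listed without repetitions. For $g,a\in G$ write $a=gt_i$ and put
$$
p_{g,a}=1_{gt_i}\prod_{l<i}(1-1_{gt_l}).
$$
For fixed $g$ these are pairwise orthogonal central idempotents. Since $1_{gt_l}=1_\A$ when $t_l=g^{-1}$, only finitely many of them are nonzero, and their sum is $1_\A$. Moreover, $p_{g,a}\in1_a\A$ and $p_{g,g}=1_g$. By \eqref{idemp},
\begin{equation}\label{equiv}
\alpha_x(1_{x^{-1}}p_{g,a})=1_x\,p_{xg,xa}.
\end{equation}
Define
$$
\tilde w_{g,h}=\sum_{a,b\in G}p_{g,a}\,p_{gh,b}\,w_{a,a^{-1}b}.
$$
As $w_{a,a^{-1}b}\in\U(1_a1_b\A)$, this is a unit of $\A$. Multiplication by $1_g1_{gh}=p_{g,g}p_{gh,gh}$ gives the first equality of \eqref{ext}.

Both sides of the second equality lie in $1_g\A$, and $1_g$ is the sum of the idempotents $p=1_g\,p_{gh,b}\,p_{ght,c}$ over $b,c\in G$. For such a $p$, the definition of $\tilde w$ and \eqref{equiv} give
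\begin{align*}
p\,\alpha_g(1_{g^{-1}}\tilde w_{h,t})&=p\,\alpha_g(1_{g^{-1}}w_{g^{-1}b,\,b^{-1}c}),& p\,\tilde w_{g,ht}&=p\,w_{g,\,g^{-1}c},\\
p\,\tilde w_{g,h}&=p\,w_{g,\,g^{-1}b},& p\,\tilde w_{gh,t}&=p\,w_{b,\,b^{-1}c}.
\end{align*}
So the required equality, multiplied by $p$, follows from \eqref{tw} for the triple $(g,g^{-1}b,b^{-1}c)$.
\end{proof}

For the second application, let $K_{par}G$ be the partial group algebra, with its standard generators $[g]$. Let $\mathcal E$ be the subalgebra generated by the idempotents $[g][g^{-1}]$. It is a left $K_{par}G$-module via $[g]\cdot b=[g]b[g^{-1}]$. The \emph{partial cohomological dimension} $\cd^{par}_KG$ is the projective dimension of this module \cite{ADK}. The inequality $\cd_K^{par}G\ge\cd_KG$ is proved for fields in \cite[Corollary C]{ADK}. Equality is conjectured there, and is proved for countable $G$ in \cite{Jer}.

\begin{thrm}\label{dimension}
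For every group $G$ and every nonzero commutative unital ring $K$,
$$
\cd^{par}_KG=\max\{\cd_KG,\ \hd_KG+r(G)\}.
$$
\end{thrm}
\begin{proof}
Put $\e=\e_1$. By \cite{Ex}, the products $\prod_{g\in F}[g][g^{-1}]$, over the finite subsets $F\subseteq G\setminus\{1\}$, form a basis of $\mathcal E$. Thus $\mathcal E\cong\e R$. By \cite[Theorem 6.9]{DE}, $K_{par}G$ is the partial skew group ring $\mathcal E\rtimes G$. Hence $[g]\mapsto\e g\e$ is an isomorphism of $K_{par}G$ onto $\e\Gamma\e=\bigoplus_g\e\e_gR\,g$. It carries the module $\mathcal E$ to $\e R=\e J$.

Each $Q_n$ is a direct sum of modules $\Gamma f$, with $f$ an idempotent of $\e R$. So $\e Q_\bullet$ is a projective resolution of $\e J$ over $\e\Gamma\e$, and
$$\Hom_\Gamma(Q_\bullet,N)\cong\Hom_{\e\Gamma\e}(\e Q_\bullet,\e N)$$
for every $\Gamma$-module $N$. Every $\e\Gamma\e$-module $M$ has the form $\e N$, with $N=\Gamma\e\otimes_{\e\Gamma\e}M$. Therefore $\cd^{par}_KG=\pd_\Gamma J$.

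The upper bound now follows from \eqref{les} and Lemma~\ref{upper}. For the lower bound, make a $KG$-module $M$ into a $\Gamma$-module by letting every $\e_g$ act as the identity. Then $\Hom_\Gamma(\bar P_\bullet,M)=0$, so $\Ext^n_\Gamma(J,M)\cong H^n(G,M)$. Hence $\pd_\Gamma J\ge\cd_KG$. This settles the countable case, because $\hd_KG\le\cd_KG$.

If $G$ is uncountable and $1\le n\le\hd_KG+r(G)$, then Proposition~\ref{core} gives a class in $\Ext^n_\Gamma(J,\Omega)$ outside the image of $\res$. This class is nonzero, so $\pd_\Gamma J\ge n$.
\end{proof}

\begin{cor}
A free group $G$ of cardinality $\aleph_k$, $k<\infty$, has $\cd_KG=1$ and $\cd^{par}_KG=k+1$. If $|G|\ge\aleph_\omega$, then $\cd^{par}_KG=\infty$. In particular, Conjecture~D of \cite{ADK} and its special case for free groups, Conjecture~E, are false.
\end{cor}

In contrast, Steinberg \cite{St} has shown that the groupoid of a \emph{semi-saturated} partial action of a free group on a compact totally disconnected Hausdorff space has cohomological dimension at most one, whatever the rank of the group.

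\section{Example}\label{sec-exm}

The rings constructed in Section~\ref{sec-exist} are large and have nilpotent elements. Here we start instead from a given commutative unital ring $\A$ and a sequence $f_1,f_2,\dots$ of pairwise orthogonal idempotents of $\A$. Put
$$
\Pi=\prod_{i\ge1}\U(f_i\A).
$$
For $g=(g_i)\in\Pi$ with $g\ne1$, let $\nu(g)$ be the least $i$ such that $g_i\ne f_i$, and set
$$
1_g=f_1+\dots+f_{\nu(g)},\qquad w(g)=g_1+\dots+g_{\nu(g)}.
$$
Put also $\nu(1)=\infty$ and $1_1=w(1)=1_\A$.

We have $\nu(g^{-1})=\nu(g)$ and $\min\{\nu(g),\nu(h)\}=\min\{\nu(g),\nu(gh)\}$. Hence the identity maps of the ideals $1_g\A$ form a unital partial action of $\Pi$ on $\A$. Since $f_iw(g)=g_i$ for $i\le\nu(g)$, one has $w(g)w(h)=1_gw(gh)$. Thus $w\in Z^1(\Pi,\A)$.

\begin{exm}\label{explicit}
If the map $\U(\A)\to\Pi$, $a\mapsto(f_ia)_i$, is not surjective, then $w$ is not globalizable. This applies, for instance, to the countable von Neumann regular ring of eventually constant sequences in $\mathbb F_3$, where $\Pi=\{\pm1\}^{\mathbb N}$.
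\end{exm}
\begin{proof}
Let $u$ be a globalization of $w$, and put $\tilde w(g)=1_\A u(g)\in\U(\A)$. Multiplying the cocycle identity of $u$ by $1_g$ and using \eqref{alpha-beta}, we get
\begin{equation}\label{one}
1_g\tilde w(gh)=w(g)\tilde w(h).
\end{equation}
Given $(a_i)\in\Pi$, define $x\in\Pi$ recursively by
$$
h^{(i)}=(x_1,\dots,x_{i-1},f_i,f_{i+1},\dots),\qquad x_i=a_i\,\tilde w(h^{(i)})^{-1}.
$$
The element $g=x(h^{(i)})^{-1}$ satisfies $\nu(g)\ge i$ and $g_i=x_i$. So \eqref{one} with $h=h^{(i)}$ gives
$$f_i\tilde w(x)=x_i\tilde w(h^{(i)})=a_i$$
for every $i$. Thus $\U(\A)\to\Pi$ is onto.
\end{proof}

\begin{lem}\label{suspend}
Suppose that $w\in Z^n(G,\A)$ is not globalizable. Let $G\times\Z$ act partially on $\A$ through its projection onto $G$. Then $Z^{n+1}(G\times\Z,\A)$ contains a non-globalizable cocycle.
\end{lem}
\begin{proof}
The enveloping ring is again $\B$, with $\Z$ acting trivially. Define
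$$
w'((g_1,k_1),\dots,(g_{n+1},k_{n+1}))=1_{(g_1,\dots,g_{n+1})}\,w(g_1,\dots,g_n)^{k_{n+1}}.
$$
This is the cup product of $w$ with the projection $G\times\Z\to\Z$, so it is a partial cocycle. Suppose that $u'$ is a globalization of $w'$. Let $z$ be the element $1$ of the factor $\Z$, and for $g_1,\dots,g_n\in G$ put
$$
u(g_1,\dots,g_n)=\prod_{i=0}^nu'(g_1,\dots,g_i,z,g_{i+1},\dots,g_n)^{(-1)^{n-i}}.
$$
As $z$ is central and acts trivially, $(\delta u)(g_1,\dots,g_{n+1})$ is the alternating product of the values of $\delta u'$ at the tuples obtained by inserting $z$. So $u$ is a cocycle. After multiplication by $1_{(g_1,\dots,g_n)}$, the factors with $i<n$ become trivial and the last one becomes $w(g_1,\dots,g_n)$. Hence $u$ is a globalization of $w$, a contradiction.
\end{proof}

\begin{thrm}\label{rings}
Let $\A$ be a commutative unital ring and $n\ge1$. Consider the property
\begin{itemize}
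\item[$(*)$] for every unital partial action of every group $G$ on $\A$, all cocycles in $Z^n(G,\A)$ are globalizable.
\end{itemize}
\begin{itemize}
\item[(i)] If $(*)$ holds, even just for abelian groups, then $\A$ is $\aleph_1$-gluing.
\item[(ii)] If $\A$ has countably many idempotents, then $(*)$ holds if and only if $\A$ is $\aleph_1$-gluing.
\item[(iii)] If $\A$ is a countable algebra over a field with more than two elements, then $(*)$ holds if and only if $\A$ is a finite product of blocks.
\end{itemize}
\end{thrm}
\begin{proof}
(i) By Example~\ref{explicit} and Lemma~\ref{suspend}, applied $n-1$ times, the map $\U(\A)\to\Pi$ is onto for every orthogonal sequence of idempotents. Given an arbitrary compatible sequence $a_i\in\U(f_i\A)$, put $f_i'=f_i\prod_{l<i}(1-f_l)$. A unit which glues the elements $f_i'a_i$ also glues the $a_i$.

(ii) A compatible family of units now has only countably many distinct members. So if $\A$ is $\aleph_1$-gluing, then it is $\lambda$-gluing for all $\lambda$, and Theorem~\ref{gluing-thm} applies. The converse is (i).

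(iii) A finite product of blocks satisfies $(*)$ by Theorem~\ref{gluing-thm}. Any other ring has an infinite orthogonal sequence of nonzero idempotents $f_i$. Each $\U(f_i\A)$ is nontrivial, so $\Pi$ is uncountable, whereas $\U(\A)$ is countable. Hence $(*)$ fails by (i).
\end{proof}

\begin{rem}
For rings with uncountably many idempotents we do not characterize $(*)$. It is implied by $\lambda$-gluing for all $\lambda$ and it implies $\aleph_1$-gluing, and we leave open where it lies between the two.
\end{rem}

\end{document}
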